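\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\begin{document}

\title{Direct CP Violation in $B^+\to J/\psi K^+$ Decay
       as Calibrated Probe for New Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sensitivity of the direct $CP$ asymmetry ${\cal A}_{J/\psi K^+}$
to New Physics depends on a strong phase, which so far has been
guessed or left free. We show that, for left-handed $b\to c\bar cs$
interactions, this phase can be read from the $J/\psi$ pole in the
$B^+\to K^+\mu^+\mu^-$ spectrum, and is near $\pm90^\circ$. An exact
identity removes the color-octet matrix element. Within stated
hadronic ranges, $CP$ violating color-singlet exchange must then
produce an asymmetry of known size. Present data give
$|{\rm Im}\,\Delta C_1|<2.5\times10^{-3}$ with no CKM fit, remove the
complex solutions allowed by earlier work, and limit the induced shift
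of ${\cal S}_{J/\psi K^0}$ to $0.008$.
\end{abstract}

\maketitle

The B factories and the LHC have brought the study of $CP$ violation
(CPV) in $B\to J/\psi K$ to the percent level and below. The
mixing-induced asymmetry is ${\cal S}_{J/\psi K^0}=0.708\pm0.012$, and
the direct asymmetry averages to~\cite{PDG,LNS}
\begin{equation}
 {\cal A}_{J/\psi K^+}=(1.8\pm3.0)\times10^{-3}.
 \label{eq:expt}
\end{equation}
An asymmetry far above the Standard Model (SM) value would signal New
Physics (NP). The converse has been missing. A null result constrains
nothing if the relevant strong phase happens to be small.

In this Letter we supply the converse for left-handed $b\to c\bar cs$
operators, by showing that the strong phase has in effect been
measured. Equation~(\ref{eq:expt}) then becomes a limit on a Wilson
coefficient. The relations we derive are exact in the NP couplings.
The numerical limits also need four inputs, labelled (i)--(iv) below.

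Three approaches have been taken so far. Hou, Nagashima and
Soddu~\cite{HNS} proposed ${\cal A}_{J/\psi K^+}$ as a probe, taking a
strong phase of $30^\circ$ by analogy with other color-suppressed
decays. They found that NP which lowers ${\cal S}_{J/\psi K^0}$ by
$0.05$ could give an asymmetry of 1\% or more. They also warned that
the phase, and with it the signal, might vanish by accident.

A second approach eliminates the strong phase by combining the direct
asymmetry with the shift in ${\cal S}_{J/\psi K^0}$~\cite{FM,FJM}. This
needs a precise reference value for the $B_d$ mixing phase, which NP
may itself alter.

The third is that of J\"ager, Kirk, Lenz and Leslie~\cite{JKLL}, and is
the closest to ours. They took the color-singlet matrix element from
the large $N_c$ limit and fitted the octet one to $B_d\to J/\psi K_S$
data. Besides a band along the real axis, two bands of complex $C_1$
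survived. We adopt their treatment of the singlet.

The extra information comes from $B^+\to K^+\mu^+\mu^-$, where LHCb has
measured the phase of the $J/\psi$ amplitude against the short distance
one~\cite{LHCb17}. Resonance phases in this decay have been used to
test factorization~\cite{LZ}, and to enhance the sensitivity to a
complex semileptonic coefficient $C_9$~\cite{BFKS}. To our knowledge
they have not been used to fix the strong phase in
${\cal A}_{J/\psi K^+}$.

Let us write the $b\to c\bar cs$ interaction at $\mu\simeq m_b$ as
$(4G_F/\sqrt2)\lambda_c\,(C_0Q_0+C_8Q_8)$, with
$\lambda_q=V_{qb}V_{qs}^*$ and
\begin{eqnarray}
 Q_0&=&(\bar s_L\gamma^\mu b_L)(\bar c_L\gamma_\mu c_L),\nonumber\\
 Q_8&=&(\bar s_L\gamma^\mu T^ab_L)(\bar c_L\gamma_\mu T^ac_L).
\end{eqnarray}
Here $C_0=C_1+C_2/3$ and $C_8=2C_2$ are complex and include NP. By
parity, the two operators with $L\to R$ throughout have the same
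$B\to J/\psi K$ matrix elements, so their coefficients may be added to
$C_{0,8}$.

Let $z_\mp$ be the $B^\mp\to J/\psi K^\mp$ amplitudes, each divided by
its factorized value for $C_0=1$, $C_8=0$. Then
\begin{eqnarray}
 z_-&=&C_0h_0+C_8h_8+\textstyle\sum_ic_ih_i,\nonumber\\
 z_+&=&C_0^*h_0+C_8^*h_8+\textstyle\sum_ic_i^*h_i,
 \label{eq:ampl}
\end{eqnarray}
where the $h$'s are hadronic matrix elements. Penguins generated by the
running of $Q_{0,8}$ are linear in $C_{0,8}$ and are counted in
$h_{0,8}$. The sum contains the SM $\lambda_u$ terms and top quark
matching terms. Without loss of generality,
\begin{equation}
 z_\mp=r(1\pm a)\,e^{i(\delta\pm\theta)},\qquad|\theta|\le\pi/2,
 \label{eq:polar}
\end{equation}
with $\delta$ the strong and $\theta$ the weak phase. Using isospin for
the neutral mode, and with $2\Phi$ the $B_d$ mixing phase,
\begin{equation}
 {\cal A}_{J/\psi K^+}=\frac{2a}{1+a^2},\quad
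 {\cal S}_{J/\psi K^0}=\frac{1-a^2}{1+a^2}\sin2(\Phi-\theta).
 \label{eq:AS}
\end{equation}

The rate is $G_F^2|\lambda_c|^2f_\psi^2f_+^2p^3|z_\mp|^2/4\pi$, where
$p=1.68$ GeV and $f_+$ is the $B\to K$ form factor at $q^2=m_\psi^2$.
With ${\cal B}=1.02\times10^{-3}$, $\tau_{B^+}=1.64$ ps,
$|\lambda_c|=0.041$~\cite{PDG}, $f_\psi=0.41$ GeV~\cite{fpsi} and
$f_+=0.61$~\cite{FF}, one finds $r=0.275$. We allow $0.25\le r\le0.30$.

The octet matrix element can be removed exactly. Define
\begin{equation}
 \chi=\arg C_8,\qquad
 \kappa={\rm Im}(C_0e^{-i\chi})=\frac{{\rm Im}(C_1C_2^*)}{|C_2|},
\end{equation}
and $\rho=\sum_i{\rm Im}(c_ie^{-i\chi})h_i$. Since $C_8e^{-i\chi}$ is
real, Eq.~(\ref{eq:ampl}) gives
\begin{equation}
 e^{-i\chi}z_--e^{i\chi}z_+=2i\,(\kappa h_0+\rho).
 \label{eq:identity}
\end{equation}
By Eq.~(\ref{eq:polar}), the left side equals
$2re^{i\delta}[a\cos(\theta-\chi)+i\sin(\theta-\chi)]$. Divide by
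$2re^{i\delta}$ and take real and imaginary parts:
\begin{eqnarray}
 a\cos(\theta-\chi)&=&k\sin(\delta-\eta)+a_0,\label{eq:a}\\
 \sin(\theta-\chi)&=&k\cos(\delta-\eta)+\theta_0.\label{eq:theta}
\end{eqnarray}
Here $k=\kappa|h_0|/r$, $\eta=\arg h_0$, and
$a_0+i\theta_0=i\rho e^{-i\delta}/r$. In the SM, $\kappa=\chi=0$, so
${\cal A}_0\equiv2a_0$ and $\theta_0$ are the usual penguin asymmetry
and phase shift. The strong phase we need is $\delta-\eta$.

Consider first $\eta$. The singlet matrix element factorizes up to
corrections of order $1/N_c^2$~\cite{FNW,JKLL}, and single gluon
exchange with the $c\bar c$ pair vanishes by color. We take
\begin{equation}
 {\rm(i)}\qquad|h_0-1|\le0.15,
\end{equation}
the size of correction allowed in Ref.~\cite{FNW}. This implies
$|\eta|\le0.151$.

Now consider $\delta$. The $B^\mp\to K^\mp\mu^+\mu^-$ amplitude with a
vector muon current is $f_+(q^2)$ times an effective coefficient
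$C_{9\mp}^{\rm eff}(q^2)$. The residue of its $J/\psi$ pole is the
product of the on-shell $B\to J/\psi K$ and $J/\psi\to\mu^+\mu^-$
amplitudes, and the latter is real up to ${\cal O}(\alpha)$. The
residue is therefore $z_\mp$ times a real constant, which can be
computed in the factorized case. There $Q_0$ contains
$\frac12\bar c\gamma_\mu c$, and photon exchange replaces
$\bar c\gamma_\mu c$ by the muon current times
$\frac23\,4\pi\alpha f_\psi^2/(m_\psi^2-q^2)$. As the semileptonic
operator is normalized to $\alpha/4\pi$, near the pole
\begin{equation}
 C_{9\mp}^{\rm eff}=V_\mp+\frac{16\pi^2}{3}\,
 \frac{f_\psi^2\,z_\mp}{m_\psi^2-q^2-im_\psi\Gamma_\psi}.
 \label{eq:pole}
\end{equation}
The regular part $V_\mp$ is dominated by $C_9\simeq4$. The point is
that $C_9$ multiplies the same real form factor as the factorized $Q_0$
amplitude. The dimuon continuum thus provides the very phase reference
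that Eq.~(\ref{eq:a}) requires.

Some care is needed, because the spectrum is $CP$ averaged and we allow
new weak phases. Write $V_\mp=v(1\pm a_V)e^{i(\delta_V\pm\theta_V)}$,
$\delta'=\delta-\delta_V$ and $\theta'=\theta-\theta_V$. The
interference term in the averaged $|C_9^{\rm eff}|^2$ is odd in
$m_\psi^2-q^2$, with coefficient proportional to
\begin{equation}
 {\rm Re}(V_-^*z_-+V_+^*z_+)=2vr(1+aa_V)\,D,
\end{equation}
where, with $b=(a+a_V)/(1+aa_V)$,
\begin{equation}
 D=\cos\delta'\cos\theta'-b\sin\delta'\sin\theta'.
 \label{eq:D}
\end{equation}
Put $\cos\theta'=N\cos\epsilon$ and $b\sin\theta'=N\sin\epsilon$. Then
$D=N\cos(\delta'+\epsilon)$, with $N\ge\cos\theta'$ and
$|\epsilon|=\arctan|b\tan\theta'|$. For $\cos\theta'>|D|$, it follows
that $\delta-\eta$ lies within
\begin{equation}
 \omega=\arcsin\frac{|D|}{\cos\theta'}+\arctan|b\tan\theta'|
        +|\delta_V|+|\eta|
 \label{eq:omega}
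\end{equation}
of $\pm\pi/2$. If $\omega<\pi/2$, Eqs.~(\ref{eq:a}) and
(\ref{eq:theta}) give
\begin{eqnarray}
 |k|&\le&\frac{|a|+|a_0|}{\cos\omega},\label{eq:kbound}\\
 |\sin(\theta-\chi)-\theta_0|&\le&(|a|+|a_0|)\tan\omega.
 \label{eq:tbound}
\end{eqnarray}
Nothing has been expanded, and nothing assumed about $h_8$.

The quantity $D$ is well measured. For $|D|=1$ the spectrum would be
distorted by about $\pm50\%$ at 1 GeV$^2$ on either side of the pole.
The LHCb Run 1 fit~\cite{LHCb17} has four solutions for the phases
relative to $C_9$, in radians:
\[
\begin{array}{c|rrrr}
 J/\psi\ (\pm0.05)&-1.66&-1.50&1.47&1.63\\
 \psi(2S)&-1.93&2.08&-2.21&1.80\\ \hline
 \delta'&-1.58&-1.58&1.54&1.54
\end{array}
\]
The last row is ours. The fitted $\psi(2S)$ rate corresponds to a
residue of $1.45$ GeV$^2$, hence to a term of modulus $0.36$ in $V$ at
the $J/\psi$ mass. In the fit model, therefore,
$\delta_V\simeq0.09\sin\delta_{\psi(2S)}$. On subtracting this, all
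four solutions give the same $D=\cos\delta'$ to within $0.04$, as
Eq.~(\ref{eq:D}) leads one to expect. The central values have
$|D|\le0.03$. Allowing for two standard deviations, and for a 50\%
error in the normalization $v$, we take
\begin{equation}
 {\rm(ii)}\qquad|D|\le0.2.
\end{equation}
This fit has been superseded by one that adds Run 2 data and the open
charm continuum~\cite{LHCb26K}. We have not used the phases of the
newer fit. Equation~(\ref{eq:omega}) shows how to update our numbers
for any $D$.

The pole does not determine the phases of $V$ itself. We assume, up to
the irrelevant overall sign of $V$,
\begin{equation}
 {\rm(iii)}\quad|\delta_V|\le0.35,\quad|\theta_V|\le15^\circ,\quad
 |b|\le0.11.
\end{equation}
The first range is four times the $\psi(2S)$ effect. The second is
about four times the weak phase of $C_9$ found in
$B\to K^*\mu^+\mu^-$, $-0.067\pm0.034$ rad~\cite{LHCb26CP}. The third
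follows from the other two when the $CP$-odd part of $V$ has no strong
phase, as for a short distance term. Indeed, the steps leading to
Eqs.~(\ref{eq:a}) and (\ref{eq:theta}) then give
$a_V=\tan\theta_V\tan\delta_V$, while Eq.~(\ref{eq:expt}) gives
$|a|\le3.85\times10^{-3}$ at 95\% C.L.

It remains to bound the SM term. An operator product expansion for the
neutral mode gives $|{\cal A}_0|\le1.33\times10^{-2}$ and
$|2\theta_0|\le0.68^\circ$~\cite{FNW}. Flavor symmetry, with the
measured asymmetry in $B^+\to J/\psi\pi^+$, gives
${\cal A}_0=(-6.5\pm2.5)\times10^{-4}$~\cite{LNS}. Leaving room for
$SU(3)$ breaking, we take
\begin{equation}
 {\rm(iv)}\qquad|\theta_0|\le0.01,\qquad
 |{\cal A}_0|\le2\times10^{-3}.
\end{equation}
The second range presumes that $b\to d$ decays and the $CP$-even
amplitude are close to the SM. We will also quote the result without
it.

We now turn to NP. Let color-singlet exchange, such as a $Z'$ with
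left-handed couplings, add a complex $\Delta\equiv\Delta C_1$ at the
scale $M_W$, with $|{\rm Re}\,\Delta|$ small compared to $C_2$. At
leading logarithm, $C_2\pm C_1$ are rescaled by $x^{6/23}=0.85$ and
$x^{-12/23}=1.38$, where $x=\alpha_s(M_W)/\alpha_s(m_b)\simeq0.54$.
Hence $C_1=-0.265+1.115\Delta$ and $C_2=1.115-0.265\Delta$, and
\begin{equation}
 \kappa=\frac{1.17\,{\rm Im}\,\Delta}{|C_2|},\qquad
 \sin\chi=-0.23\,\kappa.
 \label{eq:RG}
\end{equation}
In particular $|{\rm Im}\,\Delta|\le|\kappa|$ for $|\Delta|\le0.2$.

We apply Eq.~(\ref{eq:kbound}) twice, first to exclude a large weak
phase. The penguin-free decays $B^0\to D^{(*)}h^0$ give
$\Phi=(22.5\pm4.6)^\circ$~\cite{Dh}, including any NP in mixing.
Equation~(\ref{eq:AS}) then has two solutions, $\theta\simeq0$ and
$\theta\simeq-45^\circ$, each good to $10^\circ$. By
Eq.~(\ref{eq:theta}) the second has $|k|\simeq0.7$, or
$|{\rm Im}\,\Delta|\simeq0.2$ with either sign. It needs
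$\sin(\delta-\eta)\simeq0$ to avoid a large direct asymmetry. This is
how the two complex bands of Ref.~\cite{JKLL} arise.

For both solutions $|\theta'|\le70^\circ$, so that
\[
 \omega\le0.625+0.294+0.35+0.151=1.42.
\]
Even with the loose range $|a_0|\le0.01$, Eq.~(\ref{eq:kbound}) gives
$|k|<0.1$. Equations~(\ref{eq:theta}) and (\ref{eq:RG}) then give
$|\theta|<7^\circ$, which excludes the second solution. It could be
rescued only by giving up one of the inputs, for instance with a weak
phase in $V$ far above that found in Ref.~\cite{LHCb26CP}.

We now know that $|\theta'|<30^\circ$, and so
\[
 \omega\le0.233+0.064+0.35+0.151<0.8.
\]
Thus $|\sin(\delta-\eta)|>0.696$. Inserting this, (i) and the range of
$r$ in Eq.~(\ref{eq:a}), and dropping terms of third order in small
quantities, we obtain our main result,
\begin{equation}
 3.9\,|\kappa|\ \le\ |{\cal A}_{J/\psi K^+}-{\cal A}_0|\ \le\
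 9.2\,|\kappa|.
 \label{eq:main}
\end{equation}
For $h_0=1$ and $\delta=\pm\pi/2$ the coefficient is $2/r=7.3$. The
lower bound closes the loophole of an accidentally small strong phase.

From Eq.~(\ref{eq:expt}) and (iv),
$|{\cal A}_{J/\psi K^+}-{\cal A}_0|\le9.7\times10^{-3}$. Therefore
\begin{equation}
 |{\rm Im}\,\Delta C_1|\le|\kappa|<2.5\times10^{-3}.
 \label{eq:limit}
\end{equation}
This uses the 95\% C.L. range of the asymmetry, with all hadronic
allowances added linearly. For central hadronic inputs the limit is
$1.2\times10^{-3}$. For a purely imaginary coefficient $1/\Lambda^2$ of
$Q_0$ at $M_W$, Eq.~(\ref{eq:limit}) means $\Lambda>17$ TeV. The mixing
phase was needed only to select the branch.

The limit depends mildly on the inputs, because the sine is near its
maximum. On the branch $|\theta'|<30^\circ$, doubling the range of $D$
gives $3.4\times10^{-3}$. Doubling that of $\delta_V$, with $b$
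enlarged to match, gives $4.9\times10^{-3}$. Replacing the flavor
symmetry range of ${\cal A}_0$ by the bound of Ref.~\cite{FNW}, carried
over to the charged mode, gives $5.4\times10^{-3}$.

As a check on (i), SM values of $C_{0,8}$ and $z\simeq\pm0.275\,i$ give
$h_8\simeq-0.05\pm0.12\,i$. The scale dependence
$dh_0/d\ln\mu=-(3\alpha_s/\pi)h_8$ then has modulus $0.03$, well inside
the assumed range.

The correlation with ${\cal S}_{J/\psi K^0}$ changes as well.
Equations~(\ref{eq:tbound}) and (\ref{eq:RG}) give
$|\theta-\theta_0|\le(5.0+0.6)\times10^{-3}$. With
$\cos2\Phi\simeq0.71$, the shift due to NP in the decay obeys
\begin{equation}
 |\Delta{\cal S}_{J/\psi K^0}|\simeq2\cos2\Phi\,|\theta-\theta_0|
 \le0.008.
 \label{eq:dS}
\end{equation}
The shift of $0.05$ contemplated in Ref.~\cite{HNS} is thus out of
reach for this kind of NP, which shows up mainly in the direct
asymmetry. For the $Z'$ benchmarks of that paper, the charm operator
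has $\Delta=2\xi e^{i\phi_L}$, with $\phi_L=-80^\circ$ and
$|\xi|=0.001$, $0.003$ and $0.005$. Equation~(\ref{eq:limit}) requires
$|\xi|<0.0013$, which excludes the last two.

A further consequence concerns $b\to s\ell^+\ell^-$. Operator mixing
gives $\Delta C_9\simeq8.5\,\Delta$, so $\Delta\simeq-0.12$ could
account for an anomalous $\Delta C_9\simeq-1$~\cite{JKLL17}. The
measured ${\rm Im}\,C_9=-0.23\pm0.12$~\cite{LHCb26CP} limits
$|{\rm Im}\,\Delta|$ to about $0.05$, if no other contribution cancels
it. Equation~(\ref{eq:limit}) is twenty times stronger. Since a real
part of this size alters the $CP$-even amplitude, one should here use
the weaker limit $5.4\times10^{-3}$. Even so,
$|{\rm Im}\,\Delta C_9|<0.05$, and such an explanation of the anomaly
must have $\Delta$ real to within $3^\circ$.

These results have a definite scope. Inputs (i) and (iii) are physical
assumptions, supported by large $N_c$ counting and by data but not
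derived from QCD. The sign of $\kappa$ would remain open until that of
$\delta$ is settled. A phase common to $C_1$ and $C_2$ drops out of
$\kappa$, so Eq.~(\ref{eq:dS}) does not apply if NP gives $C_2$ a phase
of its own. Operators of mixed chirality bring in a second octet matrix
element, which we have not bounded. This applies to the right-handed
charm coupling of the $Z$ penguin, and hence to the fourth generation
example of Ref.~\cite{HNS}.

The experimental prospects are good. The limit is set mostly by the
error in Eq.~(\ref{eq:expt}). An error of $10^{-3}$ would probe
$|\kappa|\simeq3\times10^{-4}$ for central hadronic inputs, or
$\Lambda\simeq50$ TeV, where the SM term starts to matter. It would
also help if future dimuon fits quoted the pole coefficient $D$
directly, and separately for $B^+$ and $B^-$.

In summary, the $J/\psi$ pole in $B^+\to K^+\mu^+\mu^-$ fixes the
strong phase that governs ${\cal A}_{J/\psi K^+}$ for left-handed
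$b\to c\bar cs$ interactions, and the phase is close to the most
favorable value. Under the stated inputs, CPV from color-singlet
exchange must appear in the direct asymmetry at the level of
Eq.~(\ref{eq:main}). Its absence so far gives
$|{\rm Im}\,\Delta C_1|<2.5\times10^{-3}$.

\end{document}
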